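\documentclass[a4paper]{article}
\usepackage{theorem,amsmath,amssymb}
\theoremstyle{change}\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OF}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{proposition}[theorem]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large The local Riemann hypothesis for Rankin--Selberg\\[0.5ex] integrals of $\GL_2$ newforms}

\vspace{4ex}
\begin{minipage}{0.9\textwidth}
{\small {\sc Abstract.} Nelson, Pitale and Saha \cite{NPS} observed numerically that the local Rankin--Selberg integral of a ramified $\GL_2$ newform against the spherical section has all its zeros on the line ${\rm Re}(s)=1/2$, and asked for a conceptual explanation. We prove this local Riemann hypothesis, more generally for two newforms of the same conductor and central character, and determine its exact range of validity. The integral turns out to be the characteristic polynomial of a self-adjoint truncated Hecke operator. We also relate it to zeta functions of singular curves, show that the analogous hypothesis for $\GL_m$ fails for every $m\geq3$, and give a global application.}
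\end{minipage}
\end{center}

\section{Introduction}
Let $\pi_1$ and $\pi_2$ be irreducible, unitary, generic representations of $\GL_2(F)$, where $F$ is a $p$-adic field with prime ideal $\p$ and residue field of order $q$. Assume that they have the same central character and the same conductor $\p^n$, $n\geq1$. Let $W_1,W_2$ be their Whittaker newforms and let $K$ be the standard maximal compact subgroup. Our subject is the integral
\begin{equation}\label{Jdef}
 J(s)=\int\limits_K\int\limits_{F^\times}(W_1\overline{W_2})(\mat y{}{}1k)\,|y|^{s-1}\,d^\times y\,dk,
 \qquad J^*(s)=\frac{\zeta_F(2s)\,J(s)}{L(s,\pi_1\times\tilde\pi_2)}.
\end{equation}
It is the local factor that arises when two newforms of arbitrary level are integrated against the Eisenstein series of level one. It also enters the triple product formula, and thereby governs the rate at which the mass of a newform equidistributes as the level grows.

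In \cite{NPS}, Nelson, Pitale and Saha evaluated $J^*(s)$, case by case, when $\pi_1=\pi_2$ has trivial central character. It is a Laurent polynomial in $q^s$ whose degree can be arbitrarily large. In Sect.\ 1.7 of \cite{NPS} they report experiments suggesting a \emph{local Riemann hypothesis}: all zeros of $J^*(s)$ lie on ${\rm Re}(s)=1/2$, except for complementary series whose exponent exceeds a number slightly larger than $1/4$. They suspected that this could be extracted from their formulas, and asked for a conceptual proof that avoids those formulas and also explains their ``local Lindel\"of bound''. They further noted that $J^*(s)$ resembles the $L$-function of a curve over a finite field, and left open whether this has a geometric meaning. Other ramified integrals of this kind were later treated in \cite{Co}, \cite{Gu} and \cite{Hu}, but to our knowledge these questions have remained open.

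We answer them here. Put $\theta_i=0$ if $\pi_i$ is tempered. Otherwise $\pi_i=\chi_i|\cdot|^{\theta_i}\times\chi_i|\cdot|^{-\theta_i}$ with $\chi_i$ unitary and $0<\theta_i<1/2$. Let $\p^c$ be the conductor of $\pi_1\times\tilde\pi_2$, and let $K(\p^m)$ be the principal congruence subgroup.

\medskip
{\bf Theorem 1.} \emph{Assume that $\theta_1+\theta_2<1/2$. The space
$$H={\rm Hom}_K\big(\pi_2^{K(\p^{n-1})},\pi_1^{K(\p^{n-1})}\big)$$
has dimension $d=n-c/2$. The normalized Hecke operator on $(\pi_1\otimes\bar\pi_2)^K$ compresses to a self-adjoint operator $T_0$ on $H$, with simple eigenvalues in $(-2,2)$, and
$$J^*(s)=\kappa\,q^{c(2s-1)/4}\det\big(q^{s-1/2}+q^{1/2-s}-T_0\big),\qquad|\kappa|=\frac{q^{-n/2}}{1+q^{-1}}.$$
In particular, all zeros of $J^*(s)$ are simple and lie on ${\rm Re}(s)=1/2$.}

\medskip
For $\theta_1+\theta_2\geq1/2$ we give a necessary and sufficient condition in Theorem \ref{mainlocal}. If $\pi_1=\pi_2$, it reads $\theta_1\leq1/4+\delta$, where $\delta>0$ depends on $q$ and $n$ and satisfies $q^{2\delta}<1+1/n$. This confirms the threshold seen in \cite{NPS}, and shows that $1/4$ is optimal if the conductor is allowed to vary. We also obtain a single closed formula for $J^*(s)$, valid for all types of representations and all residual characteristics; the local Lindel\"of bound is an immediate consequence.

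The term ``local Riemann hypothesis'' goes back to work on Tate integrals by Bump, Choi, Kurlberg and Vaaler \cite{BCKV} and by Kurlberg \cite{Ku}. The idea of locating the zeros of a local zeta integral by means of orthogonal polynomials appears, in the real case, in \cite{BCKV}.

The next result supplies the geometric meaning.

\medskip
{\bf Theorem 2.} \emph{Let $\pi_1=\pi_2$ be supercuspidal, or a principal series $\mu_1\times\mu_2$ with $\mu_1/\mu_2$ ramified. Up to a monomial in $q^s$, the polynomial $J^*(s)$ is the numerator of the zeta function counting effective Cartier divisors on a rational curve over $\mathbb F_q$ of arithmetic genus $n-c/2$, with at most one singular point.}

\medskip
Part of this picture survives in higher rank, but the location of the zeros does not.

\medskip
{\bf Theorem 3.} \emph{Let $\pi$ be an irreducible, unitary, supercuspidal representation of $\GL_m(F)$, $m\geq2$. Up to a monomial in $q^s$, the spherical Rankin--Selberg integral (\ref{Psidef}) of its newform is the Tate integral of a lattice in a field extension of $F$ of degree $m$. If $\pi$ has depth zero, $m\geq3$ and $q\geq3$, then the quotient of this integral by $L(s,\pi\times\tilde\pi)$ has a zero off the line ${\rm Re}(s)=1/2$.}

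\medskip
Globally, Theorem 1 has the following consequence.

\medskip
{\bf Theorem 4.} \emph{Let $f$ and $g$ be holomorphic newforms with the same weight $k\geq2$, level and nebentypus. The integral of $y^kf\bar g$ against the completed Eisenstein series of level one has the same zeros off the critical line as the completed $L$-function of $f\times\bar g$.}

\medskip
Section \ref{prelim} collects notation and the results that we quote. The closed formula is derived in Section \ref{formula-sec} and interpreted spectrally in Section \ref{hecke-sec}. Section \ref{main-sec} treats the remaining complementary series and states the main local theorem. Theorems 2, 3 and 4 are proved in Sections \ref{curve-sec}, \ref{rank-sec} and \ref{global-sec}, respectively.

\section{Preliminaries}\label{prelim}
\begin{enumerate}
\item Let $F$ be a non-archimedean local field of characteristic zero. We write $\OF$ for its valuation ring, $\varpi$ for a generator of $\p$, $v$ for the valuation, and $\zeta_F(s)=(1-q^{-s})^{-1}$. Whittaker models are taken with respect to a character $\psi$ of conductor $\OF$. Throughout the local sections,
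$$z=q^{1/2-s},\qquad x=z+z^{-1}.$$
Thus ${\rm Re}(s)=1/2$ if and only if $x\in[-2,2]$.

\item Let $G=\GL_2(F)$, with center $Z$, and $K=\GL_2(\OF)$. Put $a(y)=\mat y{}{}1$, $u(t)=\mat1t{}1$, $w=\mat{}11{}$ and $U=u(F)$. The groups $\OF$, $\OF^\times$ and $K$ have volume $1$. The bottom row of $k\in K$ is denoted by $(k_3,k_4)$. The subgroup $K_0(\p^m)$ is defined by $k_3\in\p^m$, and $K_1(\p^m)$ by $(k_3,k_4)\equiv(0,1)$ mod $\p^m$. For $m=0$ these groups and $K(\p^m)$ equal $K$.

\item Let $\pi_1,\pi_2$ be as in the introduction, with central character $\omega$, and put $\theta=\theta_1+\theta_2$. Matrix coefficients of smooth vectors of $\pi_i$, evaluated at $a(\varpi^r)$ with $r\geq0$, are $O(q^{-r(1/2-\theta_i-\epsilon)})$ for every $\epsilon>0$.

\item By \cite{C1}, $\pi_i$ has no non-zero $K_1(\p^{n-1})$-fixed vector, and its $K_1(\p^n)$-fixed vectors are the multiples of a Whittaker function $W_i$ with $W_i(1)=1$. The group $K_0(\p^n)$ acts on $W_i$ by $\omega(k_4)$. Write $L(s,\pi_i)=(1-\alpha_iq^{-s})^{-1}$, where $\alpha_i$ may be zero. Then $W_i(a(y))=\alpha_i^{v(y)}|y|^{1/2}$ for $v(y)\geq0$, with $0^0=1$, and $W_i(a(y))=0$ for $v(y)<0$. Put $\beta=\bar\alpha_1\alpha_2$.

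\item\label{cass} By Theorem 1 of \cite{C2}, the representation of $K$ on $\pi_i^{K(\p^m)}/\pi_i^{K(\p^{m-1})}$ is irreducible for every $m\geq n$.

\item\label{RS} Let $f_s(g)=|\det g|^s\,\|(0,1)g\|^{-2s}$, where $\|\cdot\|$ is the maximum norm. For Whittaker functions $V_i$ of $\pi_i$ and ${\rm Re}(s)$ large, put
$$J(s,V_1,V_2)=\int\limits_{ZU\backslash G}V_1(g)\overline{V_2(g)}f_s(g)\,dg,$$
with the measure normalized so that $J(s,W_1,W_2)=J(s)$. Let $L(s)=L(s,\pi_1\times\tilde\pi_2)$, and define $J^*(s,V_1,V_2)$ as in (\ref{Jdef}). We use the following facts from \cite{Ja} and \cite{JPSS2}. The function $J^*(s,V_1,V_2)$ is a Laurent polynomial in $z$. The same holds for $L(s)^{-1}\int_{F^\times}(V_1\overline{V_2})(a(y))|y|^{s-1}d^\times y$. We have
\begin{equation}\label{Lfactor}
 L(s)^{-1}=\prod_j(1-b_jz),\qquad|b_j|\leq q^{\theta-1/2},
\end{equation}
with at most four factors. Since $\tilde\pi_i\cong\pi_i\otimes\omega^{-1}$, the pairs $\pi_1\times\tilde\pi_2$ and $\tilde\pi_1\times\pi_2$ have the same local factors, and the functional equation takes the form
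\begin{equation}\label{FE}
 J^*(s,V_1,V_2)=\eta\,z^{-c}J^*(1-s,V_1,V_2),
\end{equation}
where $\eta=\omega(-1)\,\varepsilon(1/2,\pi_1\times\tilde\pi_2,\psi)=\pm1$.

\item For $j\in\Z$, the Chebyshev polynomial $S_j$ is defined by
$$S_j(x)=\frac{z^{-j-1}-z^{j+1}}{z^{-1}-z}.$$
\end{enumerate}

\section{A closed formula for $J^*(s)$}\label{formula-sec}
As in \cite{NPS}, the functional equation is an essential input. We apply it to a sequence of translates of the newforms, and determine this sequence from its asymptotics, in the way one obtains Macdonald's formula for spherical functions; see \cite{C3}. For $k\in K$, put
$$R(k,s)=\int\limits_{F^\times}(W_1\overline{W_2})(a(y)k)\,|y|^{s-1}\,d^\times y.$$
This function is left invariant under the upper triangular subgroup of $K$ and right invariant under $K_0(\p^n)$.

\subsection{Step 1: The open cell}
The elements of $K$ with $k_3\in\OF^\times$ form a set of volume $(1+q^{-1})^{-1}$, on which $R(k,s)=R(w,s)$. The matrix $\rho=\mat{}1{\varpi^n}{}$ normalizes $K_0(\p^n)$ and interchanges the diagonal entries. Hence $g\mapsto\omega^{-1}(\det g)W_i(g\rho)$ is a $K_1(\p^n)$-fixed Whittaker function of $\tilde\pi_i\cong\bar\pi_i$. By uniqueness,
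$$W_i(g\rho)=\varepsilon_i\,\omega(\det g)\,\overline{W_i(a(-1)g)}$$
for a constant $\varepsilon_i$. We have $|\varepsilon_i|=1$, since $\int|V(a(y))|^2d^\times y$ is $G$-invariant on the Whittaker model. Put $\varepsilon=\varepsilon_1\bar\varepsilon_2$. From $a(y)w=\varpi^{-n}a(\varpi^ny)\rho$ we get
\begin{equation}\label{Rw}
 R(w,s)=\frac{\varepsilon\,q^{n(s-1)}}{1-\beta q^{-s}}.
\end{equation}
By item \ref{RS} of Section \ref{prelim}, it follows that
\begin{equation}\label{hdef}
 h(z)=\sum_jh_jz^j:=\frac1{(1-\beta q^{-s})\,L(s)}
\end{equation}
is a polynomial. It satisfies $h(0)=1$ and divides (\ref{Lfactor}).

For any $k\in K$, the bottom row of $k^{-1}u(t)k$ is $(0,1)-tk_3(k_3,k_4)/\det k$. If $k_3\in\p$, then $\pi_i(k)W_i$ is therefore fixed by $u(\p^{n-1})$, so that $W_i(a(y)k)=0$ for $v(y)\leq-n$. Thus the lowest power of $z$ in $J(s)$ comes from the open cell alone. Since $\zeta_F(2s)/L(s)=1+O(z)$, we obtain
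\begin{equation}\label{lowest}
 J^*(s)=\kappa z^{-n}(1+O(z))\quad\text{as }z\to0,\qquad\kappa:=\frac{\varepsilon\,q^{-n/2}}{1+q^{-1}}.
\end{equation}

\subsection{Step 2: A recurrence}
For $r\geq0$ let $W_i^{(r)}=\pi_i(a(\varpi^{-r}))W_i$, and put
$$J_r(s)=J(s,W_1^{(r)},W_2^{(r)})=\int\limits_KR(k,s)f_s(ka(\varpi^r))\,dk.$$
Let $J_r^*=\zeta_F(2s)J_r/L(s)$. The spherical section satisfies the Hecke relation
\begin{equation}\label{heckerel}
 \sum_{t\in\OF/\p}f_s(gu(t)a(\varpi))+f_s(ga(\varpi^{-1}))=q^{1/2}x\,f_s(g).
\end{equation}
Replace $g$ by $ga(\varpi^r)$ and integrate against $W_1\overline{W_2}$, which is right invariant under $u(\OF)$. This gives $qJ_{r+1}+J_{r-1}=q^{1/2}xJ_r$ for $r\geq1$. Hence there are unique rational functions $A$ and $B$ with
$$J_r^*(s)=q^{-r/2}\big(A(z)z^{-r}+B(z)z^r\big)\qquad\text{for all }r\geq0.$$
To find $A$, fix a large real $s$ and let $r\to\infty$. We have
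$$f_s(ka(\varpi^r))=q^{-rs}\max(q^{-r}|k_3|,|k_4|)^{-2s}.$$
The elements with $k_3\in\p$ contribute $O(q^{-rs})$ to $J_r(s)$. On the open cell, $k_4/k_3$ is uniformly distributed in $\OF$, and the contribution is
$$\frac{R(w,s)}{1+q^{-1}}\;q^{r(s-1)}\int\limits_{\p^{-r}}\max(1,|t|)^{-2s}\,dt.$$
The last integral tends to $\zeta_F(2s-1)/\zeta_F(2s)$. By (\ref{Rw}) and (\ref{hdef}), we get
$$A(z)=\frac{\kappa\,z^{-n}h(z)}{1-z^2}.$$
The functional equation (\ref{FE}), applied to every $J_r^*$, gives $B(z)=\eta z^{-c}A(z^{-1})$. Therefore
\begin{equation}\label{twoterm}
 (1-z^2)J_r^*(s)=\kappa\,q^{-r/2}\big(z^{-n-r}h(z)-\eta\,z^{n+r+2-c}h(z^{-1})\big).
\end{equation}

\subsection{Step 3: The sign}
We claim that $\eta=1$ and that $c$ is even. The right hand side of (\ref{twoterm}) vanishes at $z=\pm1$, because $J_r^*$ is a Laurent polynomial. If $\theta<1/2$, then $h(\pm1)\neq0$ by (\ref{Lfactor}), and the claim follows.

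If $\theta\geq1/2$, then both representations are complementary series. Thus $\omega=\chi_1^2=\chi_2^2$, so that $\omega(-1)=1$, and $\xi=\chi_1/\chi_2$ satisfies $\xi^2=1$. By multiplicativity of local factors,
\begin{equation}\label{compl}
 L(s)=\prod_{\pm,\pm}L(s\pm\theta_1\pm\theta_2,\xi),\qquad\varepsilon(s,\pi_1\times\tilde\pi_2,\psi)=\varepsilon(s,\xi,\psi)^4.
\end{equation}
Since $\varepsilon(1/2,\xi,\psi)^2=\xi(-1)$, the claim holds in this case too.

\subsection*{Summary}
For $m\in\Z$ define
\begin{equation}\label{Pdef}
 P_m(x)=\sum_jh_jS_{m-j}(x)=\frac{z^{-m-1}h(z)-z^{m+1}h(z^{-1})}{z^{-1}-z}.
\end{equation}
These are polynomials of Bernstein--Szeg\H o type; see Sect.\ 2.6 of \cite{Sz}. They satisfy
\begin{equation}\label{Pstep}
 P_{m+1}(x)-zP_m(x)=z^{-m-1}h(z).
\end{equation}
Put $d=n-c/2$. Then (\ref{twoterm}) says that $J_r^*(s)=\kappa q^{-r/2}z^{-c/2}P_{d+r}(x)$. By (\ref{lowest}), $P_d(x)=z^{-d}(1+O(z))$. Hence $d\geq0$, and $P_d$ is monic of degree $d$. Using (\ref{Pstep}) and induction, we arrive at the following statement.

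\begin{proposition}\label{closed}
The number $d=n-c/2$ is a non-negative integer. For $m\geq d$, the polynomial $P_m$ is monic of degree $m$. For all $r\geq0$,
$$J_r^*(s)=\kappa\,q^{-r/2}z^{-c/2}P_{d+r}(x).$$
In particular, $J^*(s)=\kappa z^{-c/2}P_d(x)$.
\end{proposition}

\section{The truncated Hecke operator}\label{hecke-sec}
In this section we assume that $\theta<1/2$. Let $\Pi=\pi_1\otimes\bar\pi_2$ be the algebraic tensor product, equipped with an invariant inner product. The center acts trivially on $\Pi$. On $M=\Pi^K$ we have the Hecke operator
$$T=q^{-1/2}\sum_{\gamma\in Ka(\varpi)K/K}\Pi(\gamma),$$
which is symmetric because $a(\varpi)^{-1}\in ZKa(\varpi)K$. By (\ref{FE}) and Step 3, the formula
$$\ell(V_1\otimes\overline{V_2})=z^{c/2}J^*(s,V_1,V_2)$$
defines a $K$-invariant linear map $\ell:\Pi\to\C[x]$. By (\ref{heckerel}),
\begin{equation}\label{ellT}
 \ell(TX)=x\,\ell(X)\qquad\text{for }X\in M.
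\end{equation}

\subsection{The filtration by level}
Let $M_m=(\pi_1^{K(\p^m)}\otimes\bar\pi_2^{K(\p^m)})^K$. These finite-dimensional spaces exhaust $M$, and $M_{n-1}$ is the space $H$ of Theorem 1. Since $\gamma^{-1}K(\p^{m+1})\gamma\subset K(\p^m)$ for $\gamma\in Ka(\varpi)K$, we have
\begin{equation}\label{band}
 TM_m\subset M_{m+1}.
\end{equation}
Let $\pi_i[m]$ be the orthogonal complement of $\pi_i^{K(\p^{m-1})}$ in $\pi_i^{K(\p^m)}$. For $m\neq m'$, the $K$-modules $\pi_1[m]$ and $\pi_2[m']$ have no common constituent. By item \ref{cass} of Section \ref{prelim} and Schur's lemma, $\dim M_m/M_{m-1}\leq1$ for $m\geq n$.

Let $X_r\in M$ be the average over $K$ of $W_1^{(r)}\otimes\overline{W_2^{(r)}}$. The vector $W_i^{(r)}$ is fixed by $K_1(\p^{n+r})$, so $X_r\in M_{n+r}$. The average of $W_i^{(r)}$ over the normal subgroup $K(\p^{n-1})$ of $K$ is fixed by $K_1(\p^{n+r})K(\p^{n-1})=K_1(\p^{n-1})$, and is therefore zero. (Minimality of the conductor is used in the same way in Lemma 6.1 of \cite{PiS}.) Hence $X_r$ is orthogonal to $H$. By Proposition \ref{closed},
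$$\ell(X_r)=\kappa\,q^{-r/2}P_{d+r},$$
so the $X_r$ are linearly independent. Counting dimensions, we get
\begin{equation}\label{decomp}
 M_{n+r}=H\oplus{\rm span}(X_0,\ldots,X_r)\qquad\text{for }r\geq0,
\end{equation}
and the two summands are orthogonal.

\subsection{The spectrum}
\begin{lemma}\label{spectrum}
The operator $T$ has no eigenvector in $M$. Moreover, $|\langle TX,X\rangle|\leq2\langle X,X\rangle$ for all $X\in M$.
\end{lemma}
{\bf Proof:} Let $X\in M$ be a unit vector. Put $\varphi(g)=\langle\Pi(g)X,X\rangle$ and $t_r=q^{r/2}\varphi(a(\varpi^r))$. The function $\varphi$ is a finite sum of products of matrix coefficients of $\pi_1$ and $\bar\pi_2$. Since $\theta<1/2$, we have $t_r\to0$ as $r\to\infty$.

Suppose that $TX=\lambda X$. Then $t_0=1$, $t_1=q\lambda/(q+1)$, and $t_{r+1}+t_{r-1}=\lambda t_r$ for $r\geq1$. The quantity $t_r^2+t_{r+1}^2-\lambda t_rt_{r+1}$ is independent of $r$, and so it is zero. For $r=0$ it equals $1-q\lambda^2/(q+1)^2$. Hence $\lambda=\pm(q^{1/2}+q^{-1/2})$. But then $t_r=(\pm q^{1/2})^r$, a contradiction.

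For the second assertion we argue as in \cite{CHH}. By (\ref{heckerel}), the function $\Xi(g)=\int_Kf_{1/2}(kg)\,dk$ is an eigenfunction, with eigenvalue $2$, of $T$ acting by right translation. Since $\Xi(a(\varpi^r))\geq q^{-r/2}$ for $r\geq0$, we have $|\varphi|\leq C\,\Xi$ for some $C$. It follows that $|\langle T^jX,X\rangle|=|(T^j\varphi)(1)|\leq C2^j$. If $j$ is a power of $2$, repeated use of the Cauchy--Schwarz inequality gives $|\langle TX,X\rangle|^j\leq|\langle T^jX,X\rangle|$. Now let $j\to\infty$.\qed

\begin{lemma}\label{iso}
The map $\ell:M\to\C[x]$ is bijective, and $\ell(H)$ is the space of polynomials of degree less than $d$.
\end{lemma}
{\bf Proof:} The kernel of $\ell$ in $M$ meets the span of the $X_r$ trivially, so it is finite-dimensional by (\ref{decomp}). It is $T$-stable by (\ref{ellT}), and hence zero by Lemma \ref{spectrum}.

The image is an ideal containing $P_d$ and $P_{d+1}$. Every complex number is of the form $z+z^{-1}$ with $0<|z|\leq1$, and for such $z$ we have $h(z)\neq0$ by (\ref{Lfactor}). By (\ref{Pstep}), $P_d$ and $P_{d+1}$ have no common root. Thus $\ell$ is surjective.

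Let $X\in H$ be non-zero. By (\ref{band}), $x^j\ell(X)\in\ell(M_{n+j-1})$. By (\ref{decomp}), all elements of this space have degree at most $d+j-1$ once $j$ is large. Hence $\deg\ell(X)<d$. Since $\C[x]$ is the sum of $\ell(H)$ and the span of the $P_m$ with $m\geq d$, every polynomial of degree less than $d$ lies in $\ell(H)$.\qed

\medskip
Let $T_0:H\to H$ be $T$ followed by the orthogonal projection onto $H$. This operator is self-adjoint. For $X\in H$, (\ref{band}) and (\ref{decomp}) show that $TX-T_0X\in\C X_0$. Therefore
$$\ell(T_0X)\equiv x\,\ell(X)\pmod{P_d}.$$
By Lemma \ref{iso}, $\ell$ identifies $T_0$ with multiplication by $x$ on $\C[x]/(P_d)$. So $P_d$ is both the characteristic and the minimal polynomial of $T_0$. Its roots are consequently real and simple, and they lie in $[-2,2]$ by Lemma \ref{spectrum}. Suppose that $T_0X=\pm2X$. The operator $2\mp T$ is positive semidefinite on $M$, and $\langle(2\mp T)X,X\rangle=0$. Hence $TX=\pm2X$, which forces $X=0$. We record the outcome.

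\begin{proposition}\label{spectral}
If $\theta<1/2$, then $\dim H=d$ and $P_d(x)=\det(x-T_0)$. The roots of $P_d$ are simple and lie in $(-2,2)$.
\end{proposition}

\section{Main local theorem}\label{main-sec}
Propositions \ref{closed} and \ref{spectral} prove Theorem 1. Now let $\theta\geq1/2$, so that (\ref{compl}) applies. The characters $\chi_i$ are ramified, whence $n\geq2$ and $\beta=0$. If $\xi$ is ramified, then $h=1$ and $P_d=S_d$, all of whose roots lie in $(-2,2)$.

Assume that $\xi$ is unramified. Then $c=0$ and $d=n$. After replacing $z$ by $\xi(\varpi)z$, which preserves the critical line, we have $h(z)=\prod_{j=1}^4(1-b_jz)$ with
\begin{equation}\label{bj}
 b_1=q^{\theta-1/2},\quad b_2=q^{\theta_1-\theta_2-1/2},\quad b_3=q^{\theta_2-\theta_1-1/2},\quad b_4=q^{-\theta-1/2}.
\end{equation}
Here $b_1\geq1$, while $b_2,b_3,b_4\in(0,1)$. For $0<t<\pi$ put $\phi(t)=e^{-i(d+1)t}h(e^{it})$. By (\ref{Pdef}),
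$$P_d(2\cos t)=-\frac{{\rm Im}\,\phi(t)}{\sin t}.$$
For $b>0$, the principal argument of $1-be^{it}$ is continuous on $(0,\pi)$ and tends to $0$ as $t\to\pi$. As $t\to0$, it tends to $0$, $-\pi/2$ or $-\pi$, according as $b<1$, $b=1$ or $b>1$. If $b_1=1$, a continuous argument of $\phi$ therefore runs from $-\pi/2$ to $-(d+1)\pi$, and $P_d$ has $d$ distinct roots in $(-2,2)$.

If $b_1>1$, the argument runs from $-\pi$ to $-(d+1)\pi$, which gives $d-1$ distinct roots in $(-2,2)$. The remaining root $x_0$ is real. From $S_j(\pm2)=(\pm1)^j(j+1)$ we get
\begin{align*}
 (-1)^dP_d(-2)&=h(-1)\Big(d+1-\sum_{j=1}^4\frac{b_j}{1+b_j}\Big),\\
 P_d(2)&=h(1)\Big(d+1+\sum_{j=1}^4\frac{b_j}{1-b_j}\Big).
\end{align*}
The first expression is positive, since the sum is less than $5/2$ and $d\geq2$. Hence $x_0>-2$. Further, $x_0\leq2$ if and only if $P_d(2)\geq0$. As $h(1)<0$, this is equivalent to
\begin{equation}\label{criterion}
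 (b_1-1)\Big(n+\sum_{j=2}^4\frac{b_j}{1-b_j}\Big)\leq1.
\end{equation}

Finally, let $\pi_1=\pi_2$ with $\theta_1>1/4$, and put $b=q^{2\theta_1-1/2}\in(1,q^{1/2})$. Then (\ref{criterion}) becomes
\begin{equation}\label{threshold}
 \frac1{b-1}-\frac1{qb-1}\geq n+\frac2{q^{1/2}-1}.
\end{equation}
The left hand side decreases strictly from $+\infty$ as $b$ increases from $1$. The inequality fails at $b=q^{1/2}$ and at $b=1+1/n$. Hence equality holds at a unique point $b=q^{2\delta}$, where $0<\delta<1/4$ and $q^{2\delta}<1+1/n$. This completes the proof of our main result.

\begin{theorem}\label{mainlocal}
Let $\pi_1,\pi_2$ be irreducible, unitary, generic representations of $\GL_2(F)$ with the same central character and the same conductor $\p^n$, $n\geq1$. Then $J^*(s)=\kappa z^{-c/2}P_d(x)$, with $d=n-c/2$ and $P_d$ given by (\ref{hdef}) and (\ref{Pdef}).
\begin{enumerate}
\item If $\theta_1+\theta_2<1/2$, then $P_d(x)=\det(x-T_0)$, and all zeros of $J^*(s)$ are simple and lie on ${\rm Re}(s)=1/2$.
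\item If $\theta_1+\theta_2\geq1/2$, then all zeros lie on ${\rm Re}(s)=1/2$ if and only if $\chi_1/\chi_2$ is ramified or the numbers (\ref{bj}) satisfy (\ref{criterion}).
\item If $\pi_1=\pi_2$, then all zeros lie on ${\rm Re}(s)=1/2$ if and only if $\theta_1\leq1/4+\delta$, where $b=q^{2\delta}>1$ gives equality in (\ref{threshold}).
\end{enumerate}
\end{theorem}
{\bf Remark:} Since $P_d$ is monic of degree $d$, a comparison of the lowest terms in (\ref{Pdef}) shows that $\deg h\leq2d+1$. On $[-2,2]$ we have $|S_j|\leq|j+1|$. Together with (\ref{Lfactor}), this gives
$$|J^*(s)|\leq(d+1)\,(1+q^{\theta-1/2})^4\,q^{-n/2}\qquad\text{for }{\rm Re}(s)=1/2.$$
This is the local Lindel\"of bound of \cite{NPS}, now for pairs and for arbitrary central character.

\section{Zeta functions of singular curves}\label{curve-sec}
Let $\pi=\pi_1=\pi_2$ be as in Theorem 2. Put $e=1$ if $\pi$ is a principal series. If $\pi$ is supercuspidal, put $e=-1$ or $e=0$, according as $\pi$ is or is not isomorphic to its twist by the unramified quadratic character. Let $E$ be a quadratic \'etale $F$-algebra that is split, ramified or inert for $e=1,0,-1$, respectively. Then
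$$L(s)=\frac1{(1-q^{-s})(1-eq^{-s})}=\zeta_E(s).$$
For $j\geq0$ let $\mathcal O_j=\OF+\p^j\OF_E$. Summing over the principal ideals $I$ of finite index in $\mathcal O_j$, put
$$Z_j(s)=\sum_I[\mathcal O_j:I]^{-s}={\rm vol}(\mathcal O_j^\times)^{-1}\int\limits_{\mathcal O_j\cap E^\times}|y|_E^s\,d^\times y.$$
We claim that $Z_d(s)/\zeta_E(s)=z^dP_d(x)$. Both sides are $1$ if $d=0$, so let $d\geq1$. Then $\beta=0$, since otherwise one of $\mu_1,\mu_2$ is unramified and $c=2n$. Hence
$$h(z)=\zeta_E(s)^{-1}=1-(1+e)q^{-1/2}z+eq^{-1}z^2.$$
For $j\geq1$, the non-units of $\mathcal O_j$ form the set $\varpi\mathcal O_{j-1}$, and $[\OF_E^\times:\mathcal O_j^\times]=q^{j-1}(q-e)$. This gives $Z_1=1+(1-e/q)z^2\zeta_E$, and $Z_j=1+z^2Z_{j-1}$ for $j\geq2$. Consequently
\begin{align*}
 (1-z^2)\,h(z)Z_d(s)&=(1-z^{2d})h(z)+(1-e/q)(1-z^2)z^{2d}\\
 &=h(z)-z^{2d+2}h(z^{-1}),
\end{align*}
and the claim follows from (\ref{Pdef}).

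This count depends only on $q$, $d$ and $e$, and is equally valid in positive characteristic. Choose a separable double cover $\mathbb P^1\to\mathbb P^1$ over $\mathbb F_q$ and a rational point of the base that is split, ramified or inert, according to $e$. Let $(\mathcal A,\mathfrak m)$ be the local ring of this point and $\mathcal A'$ its integral closure in the cover. Let $\mathcal C$ be the curve obtained from the upper $\mathbb P^1$ by replacing $\mathcal A'$ by $\mathcal A+\mathfrak m^d\mathcal A'$. Its arithmetic genus is $\dim\mathcal A'/(\mathcal A+\mathfrak m^d\mathcal A')=d$. The effective Cartier divisors on $\mathcal C$ correspond to the locally principal ideal sheaves. Their generating series is thus the zeta function of $\mathbb P^1$, with the Euler factor $\zeta_E(s)$ replaced by $Z_d(s)$. We obtain the precise form of Theorem 2.

\begin{theorem}
With the above notation, $\zeta_F(2s)J(s)=\kappa z^{-n}Z_d(s)$. Moreover,
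$$\sum_{D}q^{-s\deg D}=\frac{\kappa^{-1}z^nJ^*(s)}{(1-q^{-s})(1-q^{1-s})},$$
where $D$ runs through the effective Cartier divisors on $\mathcal C$.
\end{theorem}
{\bf Remark:} Zeta functions of Cartier divisors on singular curves were studied by Z\'u\~niga-Galindo \cite{Zu}. The formula for $Z_d(s)$ is known, and Kaneko \cite{Ka} showed by an elementary argument that its zeros lie on the critical line. Once the identification above is made, his result gives a second proof of the local Riemann hypothesis for these $\pi$.

\section{Higher rank}\label{rank-sec}
In this section $G=\GL_m(F)$ with $m\geq2$, and $Z$, $K$, $U$ are its center, standard maximal compact subgroup and upper unipotent subgroup. Let $P$ be the stabilizer of the row vector $\mathbf e=(0,\ldots,0,1)$, and define $K_1(\p^n)\subset K$ by $\mathbf ek\equiv\mathbf e$ mod $\p^n$. Let $\pi$ be an irreducible, unitary, supercuspidal representation of conductor $\p^n$, realized in its Whittaker model. Its $K_1(\p^n)$-fixed vectors are the multiples of a newform $W$; see \cite{JPSS1}. For $V\in\pi$ and ${\rm Re}(s)$ large, put
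\begin{equation}\label{Psidef}
 \Psi(s,V)=\int\limits_{U\backslash G}W(g)\overline{V(g)}\,1_{\OF^m}(\mathbf eg)\,|\det g|^s\,dg,\qquad\Psi(s)=\Psi(s,W).
\end{equation}
We use three known facts.
\begin{enumerate}
\item Restriction of functions identifies $\pi|_P$ with the compactly induced representation ${\rm ind}_U^P\psi$, which is irreducible \cite{BZ}.
\item The inner product $\langle V,V'\rangle=\int_{U\backslash P}V(p)\overline{V'(p)}\,dp$, taken with the right invariant measure, is $G$-invariant \cite{Be}.
\item The representation $\pi$ is compactly induced from the normalizer $\mathfrak K$ of a principal order \cite{BK}. Thus $\pi$ is the orthogonal sum of the spaces $\pi(g)\Sigma$, $g\in G/\mathfrak K$, for some $\mathfrak K$-stable subspace $\Sigma$. The group $\mathfrak K$ is compact modulo $Z$, and contains $E^\times$ for a subfield $E\subset M_m(F)$ of degree $m$.
\end{enumerate}
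Whittaker functions lying in an inducing type were studied in \cite{PaS}, and were used as Rankin--Selberg test vectors in \cite{KM} and \cite{Gr}. We pair them with the newform. After conjugating $\mathfrak K$, we may assume that $W$ is not orthogonal to $\Sigma$.

The group $E^\times$ acts simply transitively on $F^m\setminus\{0\}$, so $G=PE^\times$. Hence $\pi$ is the direct sum of the $\pi(p)\Sigma$ with $p\in P/(P\cap\mathfrak K)$. As $P\cap\mathfrak K$ is compact, there is an operator $D_1$ on $\pi$ that acts on $\pi(p)\Sigma$ by $|\det p|^{-1}$. Let $D_2$ be multiplication by $|\det|$ on ${\rm ind}_U^P\psi$. Both operators satisfy $\pi(p)D_i=|\det p|\,D_i\pi(p)$ for $p\in P$. By Schur's lemma, $D_2D_1^{-1}$ is a scalar. So there is an integer $j$ such that $V|_P$ is supported on $|\det p|=q^{-j}$ for every $V\in\Sigma$.

Let $\Lambda=\{y\in E:\mathbf ey\in\OF^m\}$. Since $\Sigma$ is stable under $E^\times$, we get, for $V\in\Sigma$ and a suitable Haar measure on $E^\times$,
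\begin{align*}
 \Psi(s,V)&=\int\limits_{\Lambda\setminus\{0\}}\;\int\limits_{U\backslash P}W(py)\overline{V(py)}\,|\det p|^{s-1}\,dp\;|y|_E^s\,d^\times y\\
 &=q^{j(1-s)}\langle W,V\rangle\int\limits_{\Lambda\setminus\{0\}}|y|_E^s\,d^\times y.
\end{align*}
On the other hand, $V\mapsto\Psi(s,V)$ is a $K_1(\p^n)$-invariant antilinear form on $\pi$. By uniqueness of the newform, $\Psi(s,V)\langle W,W\rangle=\Psi(s)\langle W,V\rangle$. Choosing $V\in\Sigma$ with $\langle W,V\rangle\neq0$, we obtain
\begin{equation}\label{tate}
 \Psi(s)=\langle W,W\rangle\,q^{j(1-s)}\int\limits_{\Lambda\setminus\{0\}}|y|_E^s\,d^\times y.
\end{equation}

Now let $\pi$ have depth zero. It is induced from $ZK$, and $L(s,\pi\times\tilde\pi)=(1-q^{-ms})^{-1}$. By Theorem 4.1 of \cite{GK}, the newform in the induced model is non-zero at $t={\rm diag}(\varpi^{m-1},\ldots,\varpi,1)$. So we may take $\mathfrak K=t^{-1}ZKt$ and $E=t^{-1}E_0t$, where $E_0$ is unramified and $\OF_{E_0}\subset M_m(\OF)$. For $y\in E_0$ we have $|y|_{E_0}=\|\mathbf ey\|^m$, and $t^{-1}yt\in\Lambda$ if and only if $\mathbf ey\in\OF^mt^{-1}$. Up to a monomial, (\ref{tate}) therefore equals
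$$\int\limits_{\OF^m}\Big(\max_{0\leq i<m}|\varpi^iy_i|\Big)^{m(s-1)}dy=\sum_{l\geq0}(\nu_l-\nu_{l+1})Y^l,\qquad Y=q^{m(1-s)},$$
where $\nu_l$ is the volume of the set on which the maximum is at most $q^{-l}$. We have $\nu_0=1$, $\nu_1=q^{-1}$, $\nu_2=q^{-3}$, and $\nu_{l+1}=q^{-m}\nu_l$ for $l\geq m-1$. Multiplying by $1-q^{-m}Y$, we see that $\Psi(s)/L(s,\pi\times\tilde\pi)$ is a monomial times a polynomial
$$1+(q^{-1}+q^{-2}-q^{-m})\,Y+\cdots$$
of degree at most $m-1$. If all its roots had $|Y|=q^{m/2}$, then
$$q^{m/2}(q^{-1}+q^{-2}-q^{-m})\leq m-1.$$
Let $q\geq3$. For $m=3$ the left hand side increases with $q$, and is at least $11/\sqrt{27}>2$. For $m\geq4$ it exceeds $3^{m/2-1}\geq m-1$. This proves Theorem 3, in the following form.

\begin{theorem}
Formula (\ref{tate}) holds for every irreducible, unitary, supercuspidal representation $\pi$ of $\GL_m(F)$. If $\pi$ has depth zero, $m\geq3$ and $q\geq3$, then $\Psi(s)/L(s,\pi\times\tilde\pi)$ has a zero with ${\rm Re}(s)\neq1/2$.
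\end{theorem}

\section{Global integral}\label{global-sec}
Let $f$ and $g$ be normalized holomorphic newforms of weight $k\geq2$ and level $N$, with the same nebentypus. Let $\otimes\pi_{f,p}$ and $\otimes\pi_{g,p}$ be the associated unitary automorphic representations, and let $C$ be the conductor of their Rankin--Selberg convolution. Put
$$\Lambda(s,f\times\bar g)=\pi^{-s}\Gamma(s)\,(4\pi)^{1-s-k}\Gamma(s+k-1)\prod_pL(s,\pi_{f,p}\times\tilde\pi_{g,p}).$$
For $\tau$ in the upper half plane $\mathbb H$, let
$$E^*(\tau,s)=\pi^{-s}\Gamma(s)\zeta(2s)\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}{\rm Im}(\gamma\tau)^s,$$
where $\Gamma_\infty$ is the stabilizer of $\infty$. With $d\mu$ the hyperbolic measure, consider
$$I(s)=\int\limits_{\Gamma_0(N)\backslash\mathbb H}{\rm Im}(\tau)^kf(\tau)\overline{g(\tau)}\,E^*(\tau,s)\,d\mu(\tau).$$
Adelically, the Eisenstein series is attached to the section $f_s$ at every finite place. The Rankin--Selberg unfolding (see \cite{Ja}, and Sect.\ 1.3 of \cite{NPS}) gives
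$$I(s)=[\SL_2(\Z):\Gamma_0(N)]\;\Lambda(s,f\times\bar g)\prod_{p|N}J_p^*(s),$$
where $J_p^*$ is the function (\ref{Jdef}) for the pair $\pi_{f,p},\pi_{g,p}$. These local representations are tempered, by Deligne's bound applied to $f$, $g$ and their twists. Since the index equals $N\prod_{p|N}(1+p^{-1})$, Theorem \ref{mainlocal} yields the following result, which contains Theorem 4.

\begin{theorem}
There is a constant $\varepsilon$ of absolute value $1$ such that
$$I(s)=\varepsilon\,N^{1/2}\,C^{(2s-1)/4}\,\Lambda(s,f\times\bar g)\prod_{p|N}\det\big(p^{s-1/2}+p^{1/2-s}-T_{0,p}\big),$$
where $T_{0,p}$ is the truncated Hecke operator of Section \ref{hecke-sec} for the pair $\pi_{f,p},\pi_{g,p}$. The determinants vanish only on ${\rm Re}(s)=1/2$. Hence, off this line, $I(s)$ and $\Lambda(s,f\times\bar g)$ have the same zeros with the same multiplicities.
\end{theorem}

\begin{thebibliography}{99}
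\bibitem{Be} J.~Bernstein: \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-archimedean case).} Lecture Notes in Math.\ 1041, Springer (1984), 50--102.
\bibitem{BZ} J.~Bernstein, A.~Zelevinsky: \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field.} Russian Math.\ Surveys 31 (1976), 1--68.
\bibitem{BCKV} D.~Bump, K.-K.~Choi, P.~Kurlberg, J.~Vaaler: \emph{A local Riemann hypothesis, I.} Math.\ Z.\ 233 (2000), 1--19.
\bibitem{BK} C.~Bushnell, P.~Kutzko: \emph{The admissible dual of $\GL(N)$ via compact open subgroups.} Ann.\ of Math.\ Studies 129, Princeton (1993).
\bibitem{C1} W.~Casselman: \emph{On some results of Atkin and Lehner.} Math.\ Ann.\ 201 (1973), 301--314.
\bibitem{C2} W.~Casselman: \emph{The restriction of a representation of $\GL_2(k)$ to $\GL_2(\OF)$.} Math.\ Ann.\ 206 (1973), 311--318.
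\bibitem{C3} W.~Casselman: \emph{The unramified principal series of $p$-adic groups, I.} Compositio Math.\ 40 (1980), 387--406.
\bibitem{Co} D.~Collins: \emph{Anticyclotomic $p$-adic $L$-functions and Ichino's formula.} arXiv:1612.06948.
\bibitem{CHH} M.~Cowling, U.~Haagerup, R.~Howe: \emph{Almost $L^2$ matrix coefficients.} J.\ Reine Angew.\ Math.\ 387 (1988), 97--110.
\bibitem{GK} J.~Girsch, R.~Kurinczuk: \emph{Newforms in cuspidal representations.} arXiv:2502.00116.
\bibitem{Gr} A.~Groutides: \emph{Local newforms, Pa\v sk\=unas--Stevens Whittaker functions, and explicit test vectors for $\GL(n)\times\GL(n)$.} arXiv:2610.08633.
\bibitem{Gu} B.~Guan: \emph{An explicit Watson--Ichino formula with CM newforms.} arXiv:2202.13301.
\bibitem{Hu} Y.~Hu: \emph{Triple product formula and mass equidistribution on modular curves of level $N$.} arXiv:1409.8173.
\bibitem{Ja} H.~Jacquet: \emph{Automorphic forms on $\GL(2)$, Part II.} Lecture Notes in Math.\ 278, Springer (1972).
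\bibitem{JPSS1} H.~Jacquet, I.~Piatetski-Shapiro, J.~Shalika: \emph{Conducteur des repr\'esentations du groupe lin\'eaire.} Math.\ Ann.\ 256 (1981), 199--214. Correction by H.~Jacquet, Pacific J.\ Math.\ 260 (2012), 515--525.
\bibitem{JPSS2} H.~Jacquet, I.~Piatetski-Shapiro, J.~Shalika: \emph{Rankin--Selberg convolutions.} Amer.\ J.\ Math.\ 105 (1983), 367--464.
\bibitem{Ka} M.~Kaneko: \emph{On the local factor of the zeta function of quadratic orders.} In: Zeta functions, topology and quantum physics, Dev.\ Math.\ 14, Springer (2005).
\bibitem{KM} R.~Kurinczuk, N.~Matringe: \emph{Test vectors for local cuspidal Rankin--Selberg integrals.} Nagoya Math.\ J.\ 233 (2019), 170--192.
\bibitem{Ku} P.~Kurlberg: \emph{A local Riemann hypothesis, II.} Math.\ Z.\ 233 (2000), 21--37.
\bibitem{NPS} P.~Nelson, A.~Pitale, A.~Saha: \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels.} J.\ Amer.\ Math.\ Soc.\ 27 (2014), 147--191.
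\bibitem{PaS} V.~Pa\v sk\=unas, S.~Stevens: \emph{On the realization of maximal simple types and epsilon factors of pairs.} Amer.\ J.\ Math.\ 130 (2008), 1211--1261.
\bibitem{PiS} A.~Pitale, R.~Schmidt: \emph{$L$-functions for ${\rm GSp}_4\times\GL_2$ in the case of high $\GL_2$ conductor.} arXiv preprint (2008).
\bibitem{Sz} G.~Szeg\H o: \emph{Orthogonal polynomials.} Fourth edition, Amer.\ Math.\ Soc.\ (1975).
\bibitem{Zu} W.~Z\'u\~niga-Galindo: \emph{Zeta functions and Cartier divisors on singular curves over finite fields.} Manuscripta Math.\ 94 (1997), 75--88.
\end{thebibliography}

\end{document}
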